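\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Degenerate Navier--Stokes equations]{Sharp local well-posedness for compressible flows with degenerate viscosities and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional isentropic Navier--Stokes equations with pressure $A\rho^\gamma$ and viscosities proportional to $\rho^\delta$. For $1<\delta\le\gamma$, we prove local well-posedness whenever $\rho_0^{(\delta-1)/2}$ is bounded and Lipschitz and $u_0$ is Lipschitz. The vacuum set is arbitrary, and uniqueness holds among all solutions with Lipschitz velocity. Earlier results required $H^3$ data. Under local conditions adapted to the density, the theorem holds for all $\gamma>1$ and $\delta>0$. We also determine how fast the density must vanish. For a profile $(x_1)_+^a$, the problem is solvable in this class for all smooth velocities exactly when $a(\min\{\delta,\gamma\}-1)\ge2$, whereas the $H^3$ theory needs this quantity to exceed $5$.
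\end{abstract}

\subjclass[2020]{35Q30, 35A01, 35A02, 35K65, 76N10}
\keywords{Compressible Navier--Stokes, degenerate viscosity, vacuum, Lipschitz solutions, non-existence}
\maketitle

\section{Introduction}

This paper determines how smooth the data must be, and how fast the density must vanish, for a viscous gas with vacuum to have a unique motion for a short time. The density $\rho\ge0$ and the velocity $u$ satisfy, in $\R^3$,
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv\mathbb T,
\end{cases}
\end{equation}
with
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{equation}
The pressure and the viscous stress are
\[
P=A\rho^\gamma,\qquad \mathbb T=\rho^\delta\,\bS(\nabla u),\qquad \bS(G)=\alpha(G+G^\top)+\beta(\operatorname{tr}G)I,
\]
and throughout
\begin{equation}\label{param}
A>0,\quad \gamma>1,\quad \delta>0,\quad \alpha>0,\quad 2\alpha+3\beta\ge0 .
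\end{equation}

Away from vacuum the local theory is classical \cite{Kaw,Nash,VH}. For constant viscosities, vacuum was admitted by Cho--Choe--Kim \cite{CCK} under a compatibility condition. For degenerate viscosities, global weak solutions are known in cases where the entropy of Bresch--Desjardins \cite{BD} is available \cite{LX,VY}, but their uniqueness is open.

The local theory with vacuum in open sets began with Li--Pan--Zhu \cite{LPZ}. They required $u_t+u\cdot\nabla u=0$ in the vacuum, and constructed a unique regular solution when
\begin{equation}\label{lpz}
1<\delta\le\min\Big\{\frac{\gamma+1}2,3\Big\},\qquad \Big(\rho_0^{\frac{\delta-1}2}-\bar\rho^{\frac{\delta-1}2},\,u_0\Big)\in H^3,
\end{equation}
where $\bar\rho\ge0$ is the density at infinity. Geng--Li--Zhu \cite{GLZ} reached all $\delta>1$ and $\gamma>1$ (see \cite[Theorem 1.1]{XZ1}) under the assumption
\begin{equation}\label{glz}
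\Big(\rho_0^{\frac{\gamma-1}2},\,\rho_0^{\frac{\delta-1}2},\,u_0\Big)\in H^3 .
\end{equation}
Xin--Zhu \cite{XZ1} obtained global solutions for small densities and expanding velocities. As far as we know, \eqref{lpz}, \eqref{glz} and their variants for unbounded velocities remain the best local results that allow a general vacuum set. For $\delta\le1$, the Cauchy problem has been solved with vacuum at infinity only. See Li--Pan--Zhu \cite{LPZ1} for $\delta=1$, and Xin--Zhu \cite{XZ2}, Li--L\"u--Yuan \cite{LLY} and the references in \cite{LLY} for $\delta<1$, where compatibility conditions are imposed. The vacuum free boundary problem, in which no velocity is assigned to the vacuum, is a different problem; see \cite{CZZ,HXY} for recent results.

Conditions \eqref{lpz} and \eqref{glz} ask for three derivatives of a power of the density across the edge of the vacuum. This forces the density to be very flat there. Our starting point is that at most one derivative is needed across that edge. Put
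\begin{equation}\label{ell}
\sigma=\frac{\min\{\delta,\gamma\}-1}{2},\qquad \Omega=\{\rho_0>0\},\qquad \ell=\rho_0^{\sigma}\ \text{ in }\Omega ,
\end{equation}
and $\ell=0$ outside $\Omega$. In unit time, viscosity acts over a distance of order $\rho_0^{(\delta-1)/2}$ and sound over a distance of order $\rho_0^{(\gamma-1)/2}$. The length $\ell$ is comparable to the larger of the two. On a ball of radius comparable to $\ell$, a change of scale that leaves $t$ and $\nabla u$ unchanged turns \eqref{ns} into a system without vacuum. If $\ell$ is Lipschitz, these balls do not reach the vacuum, and it suffices to estimate the solution uniformly on each of them. This leads to the following class of solutions.

\begin{definition}[\textbf{Lipschitz solutions}]\label{d1}
A pair $(\rho,u)$ is a Lipschitz solution of \eqref{ns}--\eqref{data} on $[0,T]$ if
\begin{itemize}
\item[(A)] $0\le\rho\in L^\infty((0,T)\times\R^3)$, $u\in C([0,T]\times\R^3)$, $\nabla u\in L^\infty((0,T)\times\R^3)$, and $u(0)=u_0$;
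\item[(B)] \eqref{ns}--\eqref{data} holds in the sense of distributions on $[0,T)\times\R^3$;
\item[(C)] $u$ is constant along each particle path that starts in $\{\rho_0=0\}$.
\end{itemize}
\end{definition}

Condition (C) is the vacuum condition of \cite{LPZ}, integrated along particle paths. The regular solutions of \cite{GLZ,LPZ} are Lipschitz solutions.

We write $|f|_r=\|f\|_{L^r(\R^3)}$ and $(\nabla u)_{ij}=\partial_ju^{(i)}$. The ball with centre $x$ and radius $r$ is $B(x,r)$, and $kB$ is the concentric dilate of $B$. An exponent $p\in(3,\infty)$ is fixed once and for all.

\begin{definition}[\textbf{Admissible data}]\label{d2}
Let $K\ge1$ and $\cB(x)=B(x,\ell(x)/K)$ for $x\in\Omega$. The pair $(\rho_0,u_0)$ is $K$-admissible if the following conditions hold.
\begin{itemize}
\item[(i)] $\rho_0$ is continuous, $0\le\rho_0\le K$, $|\nabla u_0|_\infty\le K$, and $\Omega=\R^3$ if $\delta\le1$. For all $x\in\Omega$,
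\begin{equation}\label{adm1}
\cB(x)\subset\Omega,\qquad \ell(x)^{1-3/p}\,\|\nabla\log\rho_0\|_{L^p(\cB(x))}\le K .
\end{equation}
\item[(ii)] If $\delta>\gamma$, then in addition $|\nabla\ell|_\infty\le K$ and, for all $x\in\Omega$,
\begin{equation}\label{adm2}
\ell(x)^{1/2}\,\|\nabla^3(\ell,u_0)\|_{L^2(\cB(x))}\le K .
\end{equation}
\end{itemize}
\end{definition}

These conditions become weaker as $K$ grows. If $\delta>1$ and $\ell\in W^{1,\infty}$, then \eqref{adm1} holds for large $K$. Indeed, for $K\ge2|\nabla\ell|_\infty$ we have $\ell\ge\ell(x)/2$ on $\cB(x)$, and $\nabla\log\rho_0=\nabla\ell/(\sigma\ell)$. Our main result is the following.

\begin{theorem}\label{th1}
Assume \eqref{param}. For every $K\ge1$ there are $T_*\in(0,1]$ and $K'\ge K$, depending only on $K,p,A,\alpha,\beta,\gamma,\delta$, with the following properties.
\begin{enumerate}
\item For $K$-admissible data, \eqref{ns}--\eqref{data} has a Lipschitz solution $(\rho,u)$ on $[0,T_*]$, and $(\rho,u)(t)$ is $K'$-admissible for every $t\in[0,T_*]$. In $\{\rho>0\}$, the derivatives $u_t$ and $\nabla^2u$ are locally integrable and \eqref{ns} holds almost everywhere.
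\item Every Lipschitz solution on $[0,T]$, $T\le T_*$, with the same data coincides with $(\rho,u)$.
\item If $K$-admissible data converge locally uniformly to $K$-admissible data, then the solutions converge locally uniformly on $[0,T_*]\times\R^3$.
\item If $(\rho_0,u_0)\to(\bar\rho,0)$ as $|x|\to\infty$, with $\bar\rho>0$ in case $\delta\le1$, then $(\rho,u)\to(\bar\rho,0)$ as $|x|\to\infty$, uniformly in $t$.
\end{enumerate}
\end{theorem}

In a range of exponents that contains the one in \eqref{lpz}, the hypothesis takes a simple form.

\begin{corollary}\label{co1}
Let $1<\delta\le\gamma$. If
\begin{equation}\label{lip}
\rho_0\ge0,\qquad \rho_0^{\frac{\delta-1}2}\in W^{1,\infty}(\R^3),\qquad \nabla u_0\in L^\infty(\R^3),
\end{equation}
then \eqref{ns}--\eqref{data} has a unique Lipschitz solution on a time interval determined by the two norms in \eqref{lip} and the constants in \eqref{param}.
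\end{corollary}

\begin{remark}
All data satisfying \eqref{lpz} or \eqref{glz} are admissible, because $H^3\subset W^{1,\infty}$ and $\ell$ is bounded. For such data our solution equals the regular solution of \cite{GLZ,LPZ} as long as both exist. Those solutions are therefore unique in the much larger class of Definition \ref{d1}.

The inclusion is strict for all $\delta>1$ and $\gamma>1$, by Corollary \ref{co2} below. For $\delta\le\gamma$ one may take $\rho_0=\min\{1,\operatorname{dist}(x,V)\}^{2/(\delta-1)}$ with any nonempty closed set $V$, and any Lipschitz $u_0$.
\end{remark}

\begin{remark}
Let $\delta\le1$, let $\rho_0$ be positive, continuous and bounded, and let $u_0$ be Lipschitz. By Morrey's inequality, the data are admissible if $\nabla\rho_0^{(\delta-1)/2}\in L^p+L^\infty$ (for $\delta<1$) or $\nabla\log\rho_0\in L^p+L^\infty$ (for $\delta=1$). This covers the data of \cite{XZ2} and needs no compatibility condition. For $\delta<1$ it allows $\rho_0\sim|x|^{-s}$ with $0<s\le2/(1-\delta)$, while the examples in \cite{LLY,XZ2} have $s<1/(1-\delta)$. When $\delta\le1$ and $\bar\rho=0$, however, we do not prove the decay and Sobolev bounds for $u$ that those papers obtain.
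\end{remark}

For $\delta\le\gamma$ the rescaled systems are uniformly parabolic. We use a fixed point in Lagrangian coordinates, a method familiar from flows without vacuum (see Danchin \cite{Dan}), in a norm that is uniform over the balls. A Lipschitz velocity is too rough for that norm. We therefore subtract an explicit approximate solution, in the spirit of Levi's parametrix. Treating a degenerate equation as a uniformly parabolic one in an adapted metric is a known idea; see Amann \cite{Am}.

For $\delta>\gamma$ the rescaled viscosity can be arbitrarily small. We then combine the symmetrization of Makino--Ukai--Kawashima \cite{MUK} with uniformly local energy estimates of Kato's type \cite{Kato}, at the variable scale $\ell$. Uniqueness follows from a localized relative energy; compare Germain \cite{Ger}. For the Euler equations, the heuristic that a sound speed bounded by the distance to the vacuum prevents waves from reaching it at once is discussed by Ifrim--Tataru \cite{IT}.

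It is natural to ask whether $\ell$ could vanish more slowly than the distance to the vacuum. Our second theorem shows that in general it cannot.

\begin{theorem}[\textbf{Non-existence}]\label{th2}
Assume \eqref{param}. Let $\rho_0\ge0$ be bounded, let $u_0$ be Lipschitz, and suppose that near the origin
\[
\rho_0(x)=(x_1)_+^a,\qquad a>0,\qquad a(\min\{\delta,\gamma\}-1)<2 .
\]
Then \eqref{ns}--\eqref{data} has no Lipschitz solution on any interval $[0,T]$, $T>0$, in either of the following cases:
\begin{enumerate}
\item $\delta>\gamma$;
\item $\delta\le\gamma$, $u_0$ is $C^1$ near the origin, and $(\partial_1u_0^{(2)}+\partial_2u_0^{(1)})(0)\ne0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co2}
Let $\delta>1$, $a>0$ and $\rho_0=(x_1)_+^a\,\Theta^{1/\sigma}$, where $0\le\Theta\in C_c^\infty(\R^3)$ equals $1$ near the origin. Then \eqref{ns}--\eqref{data} has a local Lipschitz solution for every $u_0\in C_c^\infty$ if and only if
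\[
a(\min\{\delta,\gamma\}-1)\ge2 .
\]
\end{corollary}

\begin{remark}
For this profile, $\ell\in H^3$ if and only if $a(\min\{\delta,\gamma\}-1)>5$. For $\delta\le1$, Theorem \ref{th2} applies to every $a>0$. Case (1) shows that \eqref{lip} does not suffice when $\delta>\gamma$, as one sees by taking $a=2/(\delta-1)$.

The proof uses condition (C), so it does not exclude solutions of the free boundary problem. Related non-existence results are due to Li--Wang--Xin \cite{LWX} for constant viscosities and to Jang--Masmoudi \cite{JM} for the Euler equations.
\end{remark}

Section 2 collects the tools. Section 3 proves Theorem \ref{th1}. After a reformulation, we construct the solution for $\delta\le\gamma$, then for $\delta>\gamma$, and then prove uniqueness. Section 4 proves Theorem \ref{th2} and Corollary \ref{co2}.

\section{Preliminaries}

Unless stated otherwise, $C$ depends only on $K$, $p$ and the constants in \eqref{param}. The first lemma is the usual covering for a slowly varying metric \cite[\S1.4]{Hor}.

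\begin{lemma}\label{cover}
Let $\rho_0$ satisfy Definition \ref{d2}(i), and put $\theta=1-3/p$. Then
\begin{equation}\label{morrey}
|\log\rho_0(y)-\log\rho_0(x)|\le C\big(|y-x|/\ell(x)\big)^\theta\qquad(x\in\Omega,\ y\in\cB(x)).
\end{equation}
Hence there is $\varepsilon_0\in(0,1/(20K))$, depending on the same constants as $C$, such that $\rho_0(y)/\rho_0(x)$ and $\ell(y)/\ell(x)$ lie in $[\frac12,2]$ whenever $|y-x|\le16\varepsilon_0\ell(x)$.

For each $\varepsilon\in(0,\varepsilon_0]$, the set $\Omega$ is covered by countably many balls $B_j=B(x_j,\varepsilon\ell_j)$, where $\ell_j=\ell(x_j)$, with the following properties.
\begin{enumerate}
\item Each $4B_j$ meets at most $N_0$ of the balls $4B_k$, with $N_0$ an absolute constant. For these $k$, $\ell_k/\ell_j\in[\frac12,2]$.
\item There are $\eta_j\in C_c^\infty(2B_j)$ and $\chi_j\in C_c^\infty(3B_j)$, with values in $[0,1]$, such that $\sum_j\eta_j=1$ in $\Omega$, $\chi_j=1$ on $2B_j$, and $|\nabla^n\eta_j|+|\nabla^n\chi_j|\le C(\varepsilon\ell_j)^{-n}$ for $n\le2$.
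\end{enumerate}
\end{lemma}

\begin{proof}
Estimate \eqref{morrey} is Morrey's inequality on $\cB(x)$. Choose a maximal family of points $x_j\in\Omega$ such that the balls $\frac13B_j$ are disjoint. For $x\in\Omega$, the ball $B(x,\varepsilon\ell(x)/3)$ meets some $\frac13B_j$. Then $\ell(x)\le2\ell_j$, so $x\in B_j$.

If $4B_j$ meets $4B_k$, then $|x_j-x_k|\le8\varepsilon\max\{\ell_j,\ell_k\}$, so $\ell_k/\ell_j\in[\frac12,2]$. Comparing the volumes of the disjoint balls gives (1). For (2), take bump functions that equal $1$ on $B_j$ and divide them by their sum.
\end{proof}

Let $L=-\alpha\Delta-(\alpha+\beta)\nabla\dv$, so that $Lu=-\dv\bS(\nabla u)$. Fix $q<\infty$ so large that
\[
\kappa:=\frac12-\frac3{2p}-\frac1q>0 .
\]
In particular $q>2$.

\begin{lemma}\label{lame}
(1) If $|\nabla u_0|_\infty\le K$, then $H(\tau,\cdot)=e^{-\tau L}u_0$ satisfies
\[
|H-u_0|\le C\tau^{1/2},\qquad |\partial_\tau^k\nabla^nH|\le C_{k,n}\,\tau^{(1-n-2k)/2}\quad(k+n\ge1).
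\]
(2) Let $T\le1$ and $g\in L^q(0,T;L^p(\R^3))$. Then $z(t)=\int_0^te^{-(t-s)L}g(s)\,ds$ solves $z_t+Lz=g$, the functions $z$ and $\nabla z$ are continuous, and
\[
\|(z_t,\nabla^2z)\|_{L^qL^p}+T^{-\kappa}\|(z,\nabla z)\|_{L^\infty L^\infty}\le C\|g\|_{L^qL^p}.
\]
\end{lemma}

\begin{proof}
The kernel of $e^{-\tau L}$ is $\tau^{-3/2}\mathcal K(x/\sqrt\tau)$, where
\[
\widehat{\mathcal K}(\xi)=e^{-\alpha|\xi|^2}I-\xi\otimes\xi\int_\alpha^{2\alpha+\beta}e^{-s|\xi|^2}ds .
\]
So $\mathcal K$ is a Schwartz function with integral $I$, which gives (1). The $L^{p'}$ norm of the gradient of the kernel is $C\tau^{-1/2-3/(2p)}$. H\"older's inequality then gives the continuity and the uniform bounds in (2). The Helmholtz projection is bounded on $L^p$ and splits the system into two heat equations. The remaining bound is thus the maximal regularity estimate $\|(z_t,\nabla^2z)\|_{L^qL^p}\le C\|z_t-\Delta z\|_{L^qL^p}$ for $z(0)=0$; see \cite{HP}.
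\end{proof}

\begin{lemma}\label{korn}
Let $\chi$ be Lipschitz with compact support. Let $z\in H^1_{\rm loc}$, and let $g$ be measurable with $g_0^{-1}\le g\le g_0$ on $\operatorname{supp}\chi$. Then, with $C=C(\alpha,\beta,g_0)$,
\[
\int g\,\bS(\nabla z):\nabla(\chi^2z)\ge C^{-1}\int\chi^2|\nabla z|^2-C\int|\nabla\chi|^2|z|^2 .
\]
\end{lemma}

\begin{proof}
Since $2\alpha+3\beta\ge0$, we have $\bS(G):G\ge0$ for every matrix $G$. The left side is therefore at least
\[
g_0^{-1}\int\bS(\chi\nabla z):\chi\nabla z-C\int|\chi\nabla z||\nabla\chi||z| .
\]
Write $\chi\nabla z=\nabla(\chi z)-z\otimes\nabla\chi$. Then use Young's inequality and
\[
\int\bS(\nabla(\chi z)):\nabla(\chi z)=\alpha|\nabla(\chi z)|_2^2+(\alpha+\beta)|\dv(\chi z)|_2^2\ge\alpha|\nabla(\chi z)|_2^2 .\qedhere
\]
\end{proof}

Finally we recall the classical local theory for symmetric hyperbolic--parabolic systems \cite{Kaw,VH}, whose proof is the same on a torus as in the whole space.

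\begin{lemma}\label{classical}
Smooth periodic data with $\rho_0>0$ generate a smooth periodic solution of \eqref{ns}--\eqref{data}. It can be continued as long as $|1/\rho|_\infty$ and the $H^3$ norm of $(\rho,u)$ over a period cell remain bounded.
\end{lemma}

\section{Existence and uniqueness of Lipschitz solutions}

\subsection{Reformulation}
Let $(\rho,u)$ satisfy (A), and let $X(t,y)$ be the flow of $u$. Put
\begin{equation}\label{flow}
v(t,y)=u(t,X(t,y)),\qquad F=\nabla X=I+\int_0^t\nabla v\,ds,\qquad J=\det F .
\end{equation}
Each $X(t,\cdot)$ is bi-Lipschitz, and $(t,y)\mapsto(t,X)$ is locally bi-Lipschitz. Compactly supported Lipschitz test functions are allowed in (B), so we may change variables. We find that (B) is equivalent to $\rho(t,X)=\rho_0/J$ together with
\begin{equation}\label{lag}
\rho_0v_t=\dv\Sigma,\qquad \Sigma=\rho_0^\delta\cA(F)\nabla v-\rho_0^\gamma\Pi(F),
\end{equation}
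in the sense of distributions in $(0,T)\times\R^3$. Here
\[
\cA(F)G=J^{1-\delta}\,\bS(GF^{-1})F^{-\top},\qquad \Pi(F)=AJ^{1-\gamma}F^{-\top}.
\]
These are smooth functions of $F$ for $J>0$, with $\cA(I)=\bS$ and $\Pi(I)=AI$. Condition (C) says that $v=u_0$ outside $\Omega$. Since $\rho_0$ is bounded,
\begin{equation}\label{stress}
|\Sigma|\le C\rho_0\ell^2,
\end{equation}
where $C$ also depends on bounds for $\nabla v$, $F$ and $1/J$.

\begin{lemma}\label{holder}
Let $(\rho,u)$ be a Lipschitz solution on $[0,T]$, $T\le1$, with $K$-admissible data and $|\nabla u|\le M$. Then, with $C$ depending also on $M$,
\[
|v(t,y)-v(s,y)|\le C\ell(y)|t-s|^{1/2}\qquad(y\in\R^3).
\]
\end{lemma}

\begin{proof}
By (C) we may assume $y\in\Omega$. Let $r=\varepsilon_0\ell(y)|t-s|^{1/2}$, and let $\varphi\ge0$ be a bump function in the unit ball. Write $\langle\cdot\rangle$ for the average with weight $\rho_0\,\varphi((\cdot-y)/r)$. Testing \eqref{lag} with $\varphi((\cdot-y)/r)$ and using \eqref{stress} gives
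\[
|\langle v(t)\rangle-\langle v(s)\rangle|\le C|t-s|\ell(y)^2/r .
\]
Also $|\langle v\rangle-v(y)|\le Cr$ at both times. The claim follows.
\end{proof}

We will often pass to the \emph{units of $B_j$}. This means that we translate by $x_j$, divide lengths, velocities and $\ell$ by $\ell_j$, divide densities by $\rho_j=\rho_0(x_j)$, and keep $t$. The matrices $\nabla u$, $\nabla v$ and $F$ do not change. The ball $B_j$ gets radius $\varepsilon$, and $\rho_0$ and $\ell$ lie in $[\frac12,2]$ on $4B_j$. The equations keep their form, except for one factor:
\begin{itemize}
\item if $\delta\le\gamma$, the pressure is multiplied by $\rho_j^{\gamma-\delta}\le C$;
\item if $\delta>\gamma$, the viscous stress is multiplied by $\nu=\rho_j^{\delta-\gamma}\le C$.
\end{itemize}

\subsection{The linear problem for $\delta\le\gamma$}
In this subsection and the next, $\delta\le\gamma$, so that $\ell^2=\rho_0^{\delta-1}$. For functions on $\Omega$ and on $(0,T)\times\Omega$, respectively, put
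\[
|f|_*=\sup_j\ell_j^{-3/p}\|f\|_{L^p(B_j)},\qquad \|f\|_Y=\sup_j\ell_j^{-3/p}\|f\|_{L^q(0,T;L^p(B_j))}.
\]
By Lemma \ref{cover}, replacing $B_j$ by $4B_j$ changes these norms by at most an absolute factor. We have $|f|_*\le C|f|_\infty$, and
\begin{equation}\label{Y}
\|f\|_Y\le T^{1/q}\sup_t|f(t)|_*,\qquad \sup_t\Big|\int_0^tf\,ds\Big|_*\le T^{1-1/q}\|f\|_Y .
\end{equation}
Let $Z$ be the Banach space of vector fields $w$ such that $w$ and $\nabla w$ are continuous on $[0,T]\times\Omega$, $w(0)=0$, and
\[
\|w\|_Z=\|\ell^{-1}w_t\|_Y+\|\ell\nabla^2w\|_Y+\sup\big(\ell^{-1}|w|+|\nabla w|\big)<\infty .
\]

\begin{lemma}\label{linear}
There are $\varepsilon\in(0,\varepsilon_0]$ and $T_0\in(0,1]$, depending on the same constants as $C$, with the following property. For $T\le T_0$ there is a linear map $\mathcal R:Y\to Z$, of norm at most $C$, such that $w=\mathcal Rf$ solves
\[
w_t+\ell^2Lw=\ell f\quad\text{in }(0,T)\times\Omega .
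\]
\end{lemma}

\begin{proof}
Let $z_j$ solve $\partial_tz_j+\ell_j^2Lz_j=\eta_j\ell f$ in $\R^3$, with $z_j(0)=0$. Lemma \ref{lame}(2) in the units of $B_j$ gives, with $C$ independent of $\varepsilon$,
\[
\ell_j^{-3/p}\big\|(\ell_j^{-1}\partial_tz_j,\ \ell_j\nabla^2z_j)\big\|_{L^qL^p}+T^{-\kappa}\sup\big(\ell_j^{-1}|z_j|+|\nabla z_j|\big)\le C\|f\|_Y .
\]
So $R_0f=\sum_j\chi_jz_j$ satisfies $\|R_0f\|_Z\le C_\varepsilon\|f\|_Y$. Since $\chi_j\eta_j=\eta_j$, we have $(\partial_t+\ell^2L)R_0f=\ell(f+\mathcal Ef)$, where
\[
\mathcal Ef=\ell^{-1}\sum_j\Big(\chi_j(\ell^2-\ell_j^2)Lz_j+\ell^2[L,\chi_j]z_j\Big).
\]
By \eqref{morrey}, $|\ell^2-\ell_j^2|\le C\varepsilon^\theta\ell_j^2$ on $3B_j$. The commutator $[L,\chi_j]$ is of first order, and at most $N_0$ terms are nonzero on any $B_k$. Therefore
\[
\|\mathcal Ef\|_Y\le(C\varepsilon^\theta+C_\varepsilon T^\kappa)\|f\|_Y .
\]
Choose first $\varepsilon$ and then $T_0$ so that the factor is at most $\frac12$. Then take $\mathcal R=R_0(I+\mathcal E)^{-1}$.
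\end{proof}

We keep this $\varepsilon$ until the end of the next subsection. The following lemma absorbs the roughness of $u_0$.

\begin{lemma}\label{approx}
There is a vector field $v^0$ on $(0,1]\times\Omega$ such that
\[
|v^0-u_0|\le C\ell t^{1/2},\qquad |\nabla v^0|\le C,\qquad |\ell\nabla^2v^0(t)|_*\le Ct^{-1/2},
\]
and $f^0=\ell^{-1}(v^0_t+\ell^2Lv^0)$ satisfies $|f^0(t)|_*\le C$.
\end{lemma}

\begin{proof}
Let $\varphi_h\ge0$ be a standard mollifier supported in $B(0,h)$. With $H$ as in Lemma \ref{lame}, define
\[
\Lambda(t,\cdot)=\sum_j\eta_j\,\big(\ell^2*\varphi_{\varepsilon\ell_j\sqrt t}\big),\qquad \tau=\int_0^t\Lambda\,ds,\qquad v^0(t,y)=H(\tau(t,y),y).
\]
The $j$th term uses only the values of $\ell^2$ on $3B_j$.

Fix $k$ and work in the units of $B_k$, with all norms taken over $B_k$. By \eqref{adm1}, $\ell^2$ is bounded in $W^{1,p}\cap L^\infty$, and bounded below, on each of the relevant balls $3B_j$. The usual mollifier estimates give $C^{-1}\le\Lambda\le C$ and
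\[
\|\Lambda-\ell^2\|_{L^p}\le Ct^{1/2},\qquad \|\nabla\Lambda\|_{L^p}\le C,\qquad \|\nabla\Lambda\|_{L^\infty}+\|\nabla^2\Lambda\|_{L^p}\le Ct^{-1/2}.
\]
Hence $C^{-1}t\le\tau\le Ct$ and
\[
\|\nabla\tau\|_{L^p}\le Ct,\qquad \|\nabla\tau\|_{L^\infty}+\|\nabla^2\tau\|_{L^p}\le Ct^{1/2}.
\]
Below, derivatives of $H$ are evaluated at $(\tau(t,y),y)$. Lemma \ref{lame}(1) gives $|v^0-u_0|\le Ct^{1/2}$ and $|\nabla v^0|\le|\nabla H|+|H_\tau||\nabla\tau|\le C$. It also gives
\[
|\nabla^2v^0-\nabla^2H|\le C\big(t^{-1}|\nabla\tau|+t^{-3/2}|\nabla\tau|^2+t^{-1/2}|\nabla^2\tau|\big),
\]
and the right side is bounded in $L^p$. Since $|\nabla^2H|\le Ct^{-1/2}$, the bound for $\nabla^2v^0$ follows. Finally, $v^0_t=-\Lambda LH$, so
\[
v^0_t+\ell^2Lv^0=(\ell^2-\Lambda)LH+\ell^2(Lv^0-LH).
\]
Both terms are bounded in $L^p$.
\end{proof}

\subsection{Existence for $\delta\le\gamma$}

\begin{lemma}\label{exA}
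Theorem \ref{th1}(1) holds when $\delta\le\gamma$.
\end{lemma}

\begin{proof}
\underline{Step 1}. The solution in $\Omega$. Put $b=\ell\nabla\log\rho_0$, so that $|b|_*\le C$. After division by $\rho_0$, equation \eqref{lag} in $\Omega$ becomes $v_t+\ell^2Lv=\ell\cN[v]$, where $F$ is given by \eqref{flow} and
\begin{align*}
\cN[v]={}&\ell\dv\big((\cA(F)-\cA(I))\nabla v\big)-\ell\rho_0^{\gamma-\delta}\dv\Pi(F)\\
&+\big(\delta\cA(F)\nabla v-\gamma\rho_0^{\gamma-\delta}\Pi(F)\big)b .
\end{align*}
Thus $\cN[v]$ is a finite sum of terms of the two types
\begin{equation}\label{types}
\Phi_1(F)\,\ell\nabla^2v,\qquad \Phi_2(F)\,G_1G_2 .
\end{equation}
Here $\Phi_1$ and $\Phi_2$ are smooth, $\Phi_1(I)=0$, $G_1$ is a component of $\ell\nabla F$ or of $b$, and $G_2$ is a component of $\nabla v$ or the bounded function $\rho_0^{\gamma-\delta}$.

We look for $v=v^0+w$ with $\|w\|_Z\le1$. For such $v$, Lemma \ref{approx} and \eqref{Y} give
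\begin{equation}\label{vb}
|\nabla v|\le C,\qquad |F-I|\le Ct,\qquad \sup_t|\ell\nabla F|_*+\|t\,\ell\nabla^2v\|_Y\le CT^{1/2}.
\end{equation}
Take $T$ so small that $|F-I|\le\frac1{10}$. If $v'=v^0+w'$ is a second such field, and $D=\|w-w'\|_Z$, then
\[
|\nabla(v-v')|+\|\ell\nabla^2(v-v')\|_Y\le 2D,\qquad |F-F'|\le tD,\qquad \sup_t|\ell\nabla(F-F')|_*\le CT^{1/2}D .
\]
Insert these bounds into \eqref{types}. Terms of the first type gain a factor $T^{1/2}$. Terms of the second type are bounded in $|\cdot|_*$ at each time, so they gain a factor $T^{1/q}$. Hence
\[
\|\cN[v]\|_Y+\|f^0\|_Y\le CT^{1/q},\qquad \|\cN[v]-\cN[v']\|_Y\le CT^{1/q}D .
\]
For small $T=T_*$, the map $w\mapsto\mathcal R(\cN[v^0+w]-f^0)$ is therefore a contraction of the closed unit ball of $Z$. Its fixed point gives a solution $v$ of \eqref{lag} in $(0,T_*)\times\Omega$, with $v(0)=u_0$ and $|v-u_0|\le C\ell$.

\underline{Step 2}. Extension to the vacuum. Suppose $\Omega\ne\R^3$, and let $d(y)$ be the distance from $y$ to $\R^3\setminus\Omega$. By \eqref{adm1}, $\ell\le Kd$. Define $v=u_0$ outside $\Omega$. Then $|v-u_0|\le Cd$, so $v$ is continuous.

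Moreover $v(t,\cdot)$ is Lipschitz on $\R^3$ with constant $C$. Indeed, if the segment $[y,y']$ lies in $\Omega$, this follows from \eqref{vb}. Otherwise $d(y),d(y')\le|y-y'|$, and we use $|v-u_0|\le Cd$.

To see that \eqref{lag} holds in all of $\R^3$, multiply a test function by $\min\{1,(d/h-1)_+\}$. By \eqref{stress}, $|\Sigma|\le Cd^2$. The term containing the gradient of this cutoff is thus $O(h)$, and we let $h\to0$.

\underline{Step 3}. Return to Eulerian variables. After decreasing $T_*$, the field $\int_0^tv\,ds$ has Lipschitz constant at most $\frac1{10}$. So $X=y+\int_0^tv\,ds$ is a bi-Lipschitz homeomorphism of $\R^3$. Put $u=v\circ X^{-1}$ and $\rho=(\rho_0/J)\circ X^{-1}$. This is a Lipschitz solution.

The density is continuous, because $J$ is continuous in $\Omega$ and $\frac12\le J\le2$. Let $y\in B_j$, $x=X(t,y)$, and let $K'$ be large. Then $B(x,\rho(t,x)^\sigma/K')\subset X(t,2B_j)$, and
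\[
(\nabla\log\rho)\circ X=F^{-\top}(\nabla\log\rho_0-\nabla\log J).
\]
By \eqref{adm1} and \eqref{vb}, $(\rho,u)(t)$ is $K'$-admissible. Finally, $v_t$ and $\nabla^2v$ belong to $L^1(0,T_*;L^p_{\rm loc}(\Omega))$, and $(\nabla u)\circ X=\nabla v\,F^{-1}$. Hence $u_t$ and $\nabla^2u$ are locally integrable in $\{\rho>0\}$.
\end{proof}

\subsection{Uniform a priori estimates for $\delta>\gamma$}
Now $\sigma=(\gamma-1)/2$. From here on we use the covering with $\varepsilon=\varepsilon_0$. Put
\[
c=\rho^\sigma,\qquad U=(c,u),\qquad m=\frac{\delta-1}\sigma,\qquad A_1=\frac{A\gamma}{\sigma^2},\qquad D_t=\partial_t+u\cdot\nabla .
\]
For smooth solutions with $\rho>0$, system \eqref{ns} in the units of $B_j$ reads
\begin{equation}\label{sym}
\begin{cases}
D_tc+\sigma c\dv u=0,\\
D_tu+A_1\sigma c\nabla c=\nu\dv\big(c^m\bS(\nabla u)\big)+\dfrac{\nu}{\delta-1}\bS(\nabla u)\nabla c^m .
\end{cases}
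\end{equation}

\begin{lemma}\label{apriori}
Let $\delta>\gamma$, and let the data be smooth, periodic and $K$-admissible, with $\rho_0>0$. There are $T_*$ and $K'$, depending on the same constants as $C$, such that the smooth solution exists on $[0,T_*]$ and is $K'$-admissible at each time. In particular, $T_*$ and $K'$ do not depend on the period or on $\min\rho_0$.
\end{lemma}

\begin{proof}
Let $G_j(t)=X(t,3B_j)$. For each $j$ let $\chi=\chi_j\circ X^{-1}$, so that $D_t\chi=0$. Define
\[
E_j(t)=\sum_{1\le|\zeta|\le3}\ell_j^{2|\zeta|-5}\int\chi^2\big(A_1|\partial^\zeta c|^2+|\partial^\zeta u|^2\big),\qquad E=1+\sup_jE_j .
\]
The powers of $\ell_j$ disappear in the units of $B_j$. The Lipschitz bounds, \eqref{adm2} and interpolation on $3B_j$ give $E(0)\le C$. The function $E$ is continuous, since the solution is smooth and periodic.

Consider times $t\le1$ for which $\int_0^t|\nabla u|_\infty ds\le\frac1{10}$, and work in the units of $B_j$. Then $X(t,\cdot)$ is uniformly bi-Lipschitz and $|\nabla\chi|\le C$. Also $C^{-1}\le c\le C$ on $G_j(t)$, because $c\circ X=\ell J^{-\sigma}$. The set $G_j(t)$ is covered by at most $N_0$ sets $X(t,B_k)$ of comparable scale, so
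\[
\|\nabla U\|_{H^2(G_j)}\le CE^{1/2}.
\]
The embeddings $H^1\subset L^6$ and $W^{1,6}\subset L^\infty$ are preserved by bi-Lipschitz maps. So on $G_j(t)$ the space $H^2$ embeds in $L^\infty$ and is an algebra, with uniform constants. In particular
\begin{equation}\label{LipE}
|\nabla U|\le CE^{1/2},\qquad \|\nabla c^m\|_{H^2(G_j)}\le CE^{3/2}.
\end{equation}

Apply $\partial^\zeta$, $1\le|\zeta|\le3$, to \eqref{sym}. This gives
\begin{align*}
D_t\partial^\zeta c+\sigma c\dv\partial^\zeta u&=R_1,\\
D_t\partial^\zeta u+A_1\sigma c\nabla\partial^\zeta c&=R_2+\nu\dv\big(c^m\bS(\nabla\partial^\zeta u)+R_3\big).
\end{align*}
The terms $R_1$ and $R_2$ are commutators. They are sums of products $\partial^{\zeta'}\nabla U\,\partial^{\zeta''}\nabla U$ with $|\zeta'|+|\zeta''|\le2$. The term $R_3$ contains $[\partial^\zeta,c^m]\bS(\nabla u)$. It also contains the last term of \eqref{sym}, with one of the derivatives in $\partial^\zeta$ kept outside. So $R_3$ is a sum of products $\partial^{\zeta'}\nabla c^m\,\partial^{\zeta''}\nabla u$ with $|\zeta'|+|\zeta''|\le2$. Consequently
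\[
\|(R_1,R_2,R_3)\|_{L^2(G_j)}\le CE^2 .
\]

Multiply the two equations by $A_1\chi^2\partial^\zeta c$ and $\chi^2\partial^\zeta u$, add, and integrate. The acoustic terms combine to
\[
A_1\sigma\int\chi^2c\,\dv(\partial^\zeta c\,\partial^\zeta u)=-A_1\sigma\int\partial^\zeta c\,\partial^\zeta u\cdot\nabla(\chi^2c)=O(E^{3/2}).
\]
By Lemma \ref{korn} and Young's inequality, the viscous terms contribute at most
\[
C\nu\big(E+\|R_3\|^2_{L^2(G_j)}\big).
\]
Since $D_t\chi=0$, the transport terms produce only a factor $\dv u$. As $\nu\le C$, we obtain $E_j'\le CE^4$, and therefore
\[
E(t)\le E(0)+C\int_0^tE^4\,ds .
\]

Together with \eqref{LipE}, a continuity argument gives $T_*>0$ such that $E\le C$ and $\int_0^t|\nabla u|_\infty ds\le\frac1{10}$, for $t\le T_*$ in the interval of existence. On that interval $\rho$ is comparable to $\rho_0\circ X^{-1}$, and $u$ is bounded by Lemma \ref{holder}. Since $\inf_j\ell_j>0$, the norms in Lemma \ref{classical} stay finite. So the solution reaches $T_*$.

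Finally, for $x\in X(t,B_j)$ and large $K'$, the ball $B(x,c(t,x)/K')$ lies in $X(t,2B_j)$. The bound on $E$ thus gives \eqref{adm2} at time $t$. Condition \eqref{adm1} follows from the Lipschitz bound for $c$.
\end{proof}

\subsection{Passing to the limit}
The first lemma holds for all exponents satisfying \eqref{param}.

\begin{lemma}\label{compact}
Let $(\rho^n,u^n)$ be Lipschitz solutions on $[0,T]$, $T\le1$, that are $K'$-admissible at each time. Suppose their data converge locally uniformly to admissible data $(\rho_0,u_0)$. Then a subsequence converges locally uniformly to a Lipschitz solution with these data, and the limit is $K'$-admissible at each time.
\end{lemma}

\begin{proof}
We first show that $K'$-admissible densities $\rho$ are equicontinuous. Let $h=|x-x'|$ be small. If $\rho>0$ and $\rho^\sigma\ge h^{1/2}$ at one of the two points, then \eqref{morrey} gives $|\rho(x)-\rho(x')|\le Ch^{\theta/2}$. Otherwise $\sigma>0$, and both values are at most $h^{1/(2\sigma)}$.

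The lengths $\ell^n$ of the data are locally uniformly bounded. For $\delta<1$ this uses $\rho_0>0$. By Lemma \ref{holder}, the $v^n$ are locally bounded and equicontinuous in $t$. So are $X^n$ and $\rho^n\circ X^n=\rho^n_0/J^n$. Hence $(\rho^n,u^n)$ is locally bounded and equicontinuous.

Along a subsequence, $(\rho^n,u^n,X^n)$ converges locally uniformly and $\nabla u^n$ converges weakly$^*$. The stress is linear in $\nabla u$, so (B) passes to the limit. If $\rho_0(y)=0$, then $\sigma>0$ and $|v^n(t,y)-u_0^n(y)|\le C\ell^n(y)\to0$. This is (C).

The limit density is comparable to $\rho_0\circ X^{-1}$, so it is positive if $\delta\le1$. The remaining conditions of Definition \ref{d2} pass to the limit by \eqref{morrey} and weak lower semicontinuity on slightly smaller balls.
\end{proof}

\begin{lemma}\label{exB}
Theorem \ref{th1}(1) holds when $\delta>\gamma$.
\end{lemma}

\begin{proof}
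Let $h=1/n$ and $V=(\ell,u_0)*\varphi_h$. Choose $\Theta_0\in C_c^\infty(B(0,2))$ with $0\le\Theta_0\le1$ and $\Theta_0=1$ on $B(0,1)$. Put
\[
U_0^n=(\ell^n,u_0^n)=\Theta_0(hx)V+(h,0),\qquad \rho_0^n=(\ell^n)^{1/\sigma},
\]
and extend these functions from $[-4n,4n]^3$ periodically. They are smooth, $\ell^n\ge h$, and they converge locally uniformly to $(\ell,u_0)$ and $\rho_0$. We claim that the data $(\rho_0^n,u_0^n)$ are $C$-admissible for large $n$.

For large $n$ we have $|V|\le C/h$ on the support of $\Theta_0(h\,\cdot)$. So $\ell^n+|\nabla U_0^n|\le C$, and \eqref{adm1} follows. For \eqref{adm2}, fix $y\in[-4n,4n]^3$ and let
\[
R=\frac{\ell(y)+2Kh}{4K},\qquad\text{so that}\quad \ell^n(y)\le4KR\le C .
\]
If $\ell(y)\ge2Kh$, then $B(y,R+h)\subset\cB(y)$, and \eqref{adm2} applies. If $\ell(y)<2Kh$, then $R\le h$, and we use $|\nabla^3V|\le Ch^{-2}$. In both cases
\[
R^{1/2}\|\nabla^3V\|_{L^2(B(y,R))}\le C .
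\]
Interpolation with $|\nabla V|\le C$ gives $R^{-1/2}\|\nabla^2V\|_{L^2(B(y,R))}\le C$. Leibniz' rule then gives $R^{1/2}\|\nabla^3U_0^n\|_{L^2(B(y,R))}\le C$. This proves the claim.

Lemmas \ref{apriori} and \ref{compact} now produce a Lipschitz solution on a uniform interval $[0,T_*]$ that is $K'$-admissible at each time. In $\{\rho>0\}$, admissibility bounds $\nabla\rho$ locally in $L^\infty$ and $\nabla^2u$ locally in $L^\infty_tH^1_x$. The momentum equation then shows that $u_t$ is locally integrable there.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{unique}
Let $(\rho',u')$ be a Lipschitz solution on $[0,T]$, $T\le1$, that is $K'$-admissible at each time. Then every Lipschitz solution $(\rho,u)$ with the same data coincides with it.
\end{lemma}

\begin{proof}
In this proof, constants depend also on $K'$ and on $M=\|\nabla u\|_{L^\infty}$. It suffices to prove equality on an interval whose length depends only on these constants, since the argument can then be repeated. By (C), $v=v'$ outside $\Omega$. By Lemma \ref{holder},
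\begin{equation}\label{close}
|v-v'|\le C\ell,\qquad |X-X'|\le Ct\ell .
\end{equation}

\underline{Case 1}: $\delta\le\gamma$. In the units of $B_j$, the difference $z=v-v'$ satisfies
\[
\rho_0z_t=\dv\big(\rho_0^\delta(\bS(\nabla z)+W)\big)\quad\text{in }4B_j,\qquad |W|\le C\Big(t|\nabla z|+\int_0^t|\nabla z|\,ds\Big).
\]
This follows from \eqref{lag} and \eqref{flow}, for $t$ so small that $F$ and $F'$ are close to $I$. Locally $z\in L^2_tH^1$ and $\rho_0z_t\in L^2_tH^{-1}$, and $\rho_0$ does not depend on $t$. After mollifying in time, we may therefore test with $\chi_j^2z$. Lemma \ref{korn} gives
\[
\int\chi_j^2|z(t)|^2+\int_0^t\!\!\int\chi_j^2|\nabla z|^2\le C\int_0^t\!\!\int_{3B_j}|z|^2+C\int_0^t\!\!\int\chi_j^2|W|^2 .
\]
The last term is at most $Ct^2\int_0^t\int\chi_j^2|\nabla z|^2$, and it is absorbed for small $t$. In the original units, put
\[
e(t)=\sup_j\ell_j^{-5}\int_{B_j}|v-v'|^2 .
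\]
This is bounded by \eqref{close}, and we have shown $e(t)\le C\int_0^te\,ds$. So $v=v'$.

\underline{Case 2}: $\delta>\gamma$. Let $G_j(t)=X(t,3B_j)$, $\chi=\chi_j\circ X^{-1}$ and $D_t=\partial_t+u\cdot\nabla$. By \eqref{close}, $G_j(t)\subset X'(t,4B_j)$ for small $t$. We work in the units of $B_j$, and put $\bar u=u-u'$ and $\pi=P-P'$.

On $G_j(t)$, both densities lie between $C^{-1}$ and $C$. Also $|\bar u|\le C$, because $\bar u\circ X=v-v'+u'\circ X'-u'\circ X$. Admissibility of $(\rho',u')$ and Sobolev's inequality give $|\nabla\rho'|\le C$ and $\|\nabla^2u'\|_{L^3(G_j)}\le C$. Hence, by the momentum equation,
\[
\dot u':=u'_t+u'\cdot\nabla u'=g_1+\nu g_2,\qquad |g_1|+\|g_2\|_{L^3(G_j)}\le C .
\]
Subtracting the two systems, we get
\begin{align*}
\rho D_t\bar u+\nabla\pi&=\nu\dv\big(\rho^\delta\bS(\nabla\bar u)+(\rho^\delta-\rho'^\delta)\bS(\nabla u')\big)-(\rho-\rho')\dot u'-\rho\,\bar u\cdot\nabla u',\\
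D_t\pi+\gamma P\dv\bar u&=-\gamma\pi\dv u'-\bar u\cdot\nabla P' .
\end{align*}
Test these equations with $\chi^2\bar u$ and $\chi^2\pi/(\gamma P)$. This is justified after composing with $X$. There $P$, $\pi$ and $J$ are Lipschitz in $t$, while $\bar u\in L^2_tH^1$ and $\rho_0\partial_t\bar u\in L^2_tH^{-1}$ locally, as in Case 1.

The two terms containing $\pi\dv\bar u$ cancel, and leave $\int\pi\,\bar u\cdot\nabla\chi^2$. We have $|D_tP|\le C$ and $|\rho-\rho'|+|\rho^\delta-\rho'^\delta|\le C|\pi|$. Moreover,
\[
\nu\int\chi^2|\rho-\rho'||g_2||\bar u|\le C\nu\|\pi\|_{L^2(G_j)}|\chi\bar u|_6\le C\nu\|\pi\|_{L^2(G_j)}|\nabla(\chi\bar u)|_2 .
\]
Every remaining term that contains $\nabla\bar u$ carries the factor $\nu$. By Young's inequality it is absorbed in the dissipation $C^{-1}\nu\int\chi^2|\nabla\bar u|^2$ given by Lemma \ref{korn}. Therefore
\[
e_j(t)=\int\chi^2\Big(\rho|\bar u|^2+\frac{\pi^2}{\gamma P}\Big)\quad\text{satisfies}\quad e_j'\le C\int_{G_j}(|\bar u|^2+\pi^2)\le C\sup_ke_k ,
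\]
where each $e_k$ is computed in the units of $B_k$. The supremum is bounded and $e_j(0)=0$. By Gronwall's inequality, $u=u'$ on $X(t,\Omega)$. So $X=X'$ and $v=v'$ in $\Omega$.

In both cases $X=X'$ everywhere, and hence $(\rho,u)=(\rho',u')$.
\end{proof}

\subsection{Proof of Theorem \ref{th1} and Corollary \ref{co1}}
Part (1) is Lemmas \ref{exA} and \ref{exB}. Part (2) is Lemma \ref{unique}.

For (3), Lemma \ref{compact} shows that every subsequence of the solutions has a further subsequence converging to a Lipschitz solution with the limiting data. By (2), this limit is always the same.

For (4), let $|x_n|\to\infty$. The translated data $(\rho_0,u_0)(\cdot+x_n)$ are $K$-admissible. They converge locally uniformly to the constant $(\bar\rho,0)$, which is also $K$-admissible and whose solution is constant. By (3), $(\rho,u)(t,x_n)\to(\bar\rho,0)$ uniformly in $t$.

Finally, data satisfying \eqref{lip} are admissible by the observation after Definition \ref{d2}. This proves Corollary \ref{co1}.\qed

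\section{Non-existence of Lipschitz solutions}

Let the data be as in Theorem \ref{th2}, and suppose that a Lipschitz solution exists. In this section constants may depend on that solution. Put $w=v-u_0$. It is Lipschitz in $y$, and by (C) it vanishes near the origin for $y_1\le0$. Hence, near the origin,
\begin{equation}\label{w}
\rho_0w_t=\dv\Sigma,\qquad w(0)=0,\qquad |w|\le C(y_1)_+,\qquad |F-I|\le Ct .
\end{equation}

\subsection{Non-existence caused by the pressure}
Here the pressure accelerates the gas near the vacuum by more than \eqref{w} allows.

\begin{proof}[\textbf{Proof of Theorem \ref{th2}(1)}]
Take $0\le\varphi\in C_c^\infty(\{y_1>0\})$ with $\varphi\not\equiv0$. Test \eqref{w} with $\psi=\varphi(y/r)e_1$, for small $r$. This gives
\[
\int\rho_0\,w(t)\cdot\psi=-\int_0^t\!\!\int\Sigma:\nabla\psi .
\]
The left side is $O(r^{a+4})$. The viscous part of the right side is $O(r^{a\delta+2})$. The pressure part is
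\[
At\,r^{a\gamma+2}\Big(-a\gamma\int y_1^{a\gamma-1}\varphi\,dy+O(t)\Big),
\]
with $O(t)$ uniform in $r$. Fix $t>0$ so small that the bracket stays away from zero. By assumption, $a\gamma+2<\min\{a+4,\,a\delta+2\}$. Letting $r\to0$ gives a contradiction.
\end{proof}

\subsection{Non-existence caused by the viscous stress}
Here the shear stress reaches the edge of the vacuum at once and changes its velocity. We detect this with the heat kernel of Bessel type that has its pole on the edge. Let $\omega=2-a(\delta-1)>0$ and
\[
\Gamma(\tau,s)=\tau^{-(a+1)/\omega}\exp\Big(-\frac{s^\omega}{\alpha\omega^2\tau}\Big),\qquad \tau,s>0 .
\]
Since $a\delta+\omega=a+2$, direct computation gives
\begin{equation}\label{Gamma}
s^{a\delta}\Gamma_s=-\frac{s^{a+1}}{\alpha\omega\tau}\Gamma,\qquad s^a\Gamma_\tau=\alpha(s^{a\delta}\Gamma_s)_s,\qquad \int_0^\infty s^{a+k}\Gamma\,ds=C_k\tau^{k/\omega},
\end{equation}
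where the last identity holds for $k>-a-1$. In particular,
\begin{equation}\label{mom}
\int_0^\infty s^{a\delta}|\Gamma_s|\,ds=C\tau^{1/\omega-1},\qquad \int_0^\infty s^{a\delta}\big(\Gamma+s|\Gamma_s|\big)ds=C\tau^{2/\omega-1}.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}(2)}]
Let $g=\partial_1u_0^{(2)}+\partial_2u_0^{(1)}$. We assume $g(0)>0$; in the other case, reverse the sign of $\mathcal I$ below. Choose $0\le\chi\in C_c^\infty$, equal to $1$ near the origin, with support so small that \eqref{w} holds and $g\ge g(0)/2$ on it. Since $\delta\le\gamma$ and $\Pi(I)$ is diagonal, on this support and for $y_1>0$ we have
\begin{equation}\label{S21}
|\Sigma|\le Cy_1^{a\delta},\qquad \Sigma_{21}=y_1^{a\delta}\big(\alpha\partial_1w^{(2)}+\alpha\partial_2w^{(1)}+\alpha g+O(t)\big).
\end{equation}

Fix a small $T>0$. Write $\tau=T-t$ and $\Gamma=\Gamma(\tau,y_1)$. All integrals below are over $\{y_1>0\}$. Put
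\[
\mathcal I(t)=\int y_1^a\,w^{(2)}\,\Gamma\chi\,dy,\qquad 0\le t<T .
\]
Then $\mathcal I(0)=0$. By \eqref{w} and \eqref{Gamma}, $|\mathcal I(t)|\le C\tau^{1/\omega}\to0$ as $t\to T$.

We may test \eqref{w} with $\Gamma\chi e_2$ for $t<T$. Indeed, cutting this function off at $y_1\sim h$ produces an error $O(h^{a\delta})$, which tends to zero with $h$. So $\mathcal I$ is locally absolutely continuous, and
\[
\mathcal I'=-\int y_1^aw^{(2)}\Gamma_\tau\chi-\int\Sigma_{21}\Gamma_s\chi-\sum_{i=1}^3\int\Sigma_{2i}\,\Gamma\,\partial_i\chi .
\]
Insert \eqref{S21}, and integrate by parts in the two terms that contain derivatives of $w$. There are no boundary terms, since $y_1^{a\delta}\Gamma_s$ vanishes at $y_1=0$. By \eqref{Gamma}, the term containing $\Gamma_\tau$ cancels, and we obtain
\begin{align*}
\mathcal I'={}&\int y_1^{a\delta}|\Gamma_s|\,\chi\,\big(\alpha g+O(t)\big)\\
&+\alpha\int y_1^{a\delta}\Gamma_s\big(w^{(2)}\partial_1\chi+w^{(1)}\partial_2\chi\big)-\sum_{i=1}^3\int\Sigma_{2i}\,\Gamma\,\partial_i\chi .
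\end{align*}
As $\tau\to0$, the weight $s^{a\delta}|\Gamma_s|$ concentrates at $s=0$. So for small $T$, \eqref{mom} bounds the first integral below by $C^{-1}\tau^{1/\omega-1}$. By \eqref{w}, \eqref{mom} and \eqref{S21}, the other terms are $O(\tau^{2/\omega-1})$. The constants do not depend on $T$.

Thus $\mathcal I'>0$ almost everywhere on $(0,T)$ when $T$ is small. This contradicts $\mathcal I(0)=0=\lim_{t\to T}\mathcal I(t)$.
\end{proof}

\subsection{Proof of Corollary \ref{co2}}
If $a\sigma<1$, apply Theorem \ref{th2} to any $u_0\in C_c^\infty$ that equals $x_1e_2$ near the origin.

If $a\sigma\ge1$, then $\ell=(x_1)_+^{a\sigma}\Theta$ is bounded and Lipschitz, so \eqref{adm1} holds. For large $K$ we have $x_1/2\le y_1\le2x_1$ for $y\in\cB(x)$. Also $|\nabla^3\ell(y)|\le Cy_1^{a\sigma-3}$ for $y_1>0$. Hence
\[
\ell(x)^{1/2}\|\nabla^3\ell\|_{L^2(\cB(x))}\le C\ell(x)^2x_1^{a\sigma-3}\le Cx_1^{3a\sigma-3}\le C\qquad(x\in\Omega).
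\]
So the data are admissible for every $u_0\in C_c^\infty$, and Theorem \ref{th1} applies.\qed

\end{document}
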